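\documentclass[11pt,a4paper]{amsart}

\usepackage{amsthm,amsmath,amssymb,natbib}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\df}{\mathrm{df}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{ex}{Example}

\begin{document}

\title[Degrees of freedom, one coordinate at a time]{Degrees of freedom for
nonlinear least squares, one coordinate at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hansen and Sokol proved that, for least squares estimation of a Gaussian mean
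over an arbitrary closed set, the degrees of freedom exceed the expected
divergence of the estimator by the integral of the Gaussian density against a
singular Radon measure. We give a short proof of this theorem. Each fitted value
is a nondecreasing function of its own observation, and the identity follows by
applying Lebesgue's theorem on monotone functions of one variable and integrating
over the other observations. We use neither Alexandrov's theorem, nor
distributions, nor functions of bounded variation in several variables. Almost
everywhere differentiability of the estimator, an input to the original proof,
is obtained as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

The effective degrees of freedom of an estimator quantify how optimistic its
residual sum of squares is as a measure of risk, see \cite{Ye:1998} and
\cite{Efron:2004}. In Gaussian models they are usually found from the lemma of
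\cite{Stein:1981}, which equates them with the expected divergence of the
estimator. Least squares estimators over closed convex sets are Lipschitz, so
the lemma applies to them, as exploited by \cite{Meyer:2000}, \cite{Kato:2009}
and \cite{Tibshirani:2012}. Nonlinear regression and subset selection lead to
non-convex sets, and Stein's identity may then fail.

\cite{Hansen:2014} found what replaces it for an arbitrary closed set. The
divergence still exists almost everywhere, and the part of the degrees of freedom
that it misses is described by a positive singular measure. Their proof rests on
two substantial results of multivariate analysis: Alexandrov's theorem on second
derivatives of convex functions, and the approximate differentiability of
functions of bounded variation. \cite{Tibshirani:2015}, \cite{Mikkelsen:2018}
and \cite{Liu:2026} give other versions of Stein's lemma for discontinuous
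estimators, each under a regularity assumption on the estimator. We show here
that the theorem of Hansen and Sokol, in its full generality, needs only
one-dimensional differentiation theory.

To fix the setup, let $Y \sim \mathcal{N}(\xi, \sigma^2 I_n)$ with
$\xi \in \R^n$ and $\sigma^2 > 0$, and write $\psi(\cdot\,; \xi, \sigma^2)$ for
its density. The model is a nonempty closed set $K \subseteq \R^n$, which need
not contain $\xi$. The nearest points to $y$ in the Euclidean norm form the
nonempty compact set
$$\PR(y) = \argmin_{p \in K} \|y - p\|^2 .$$
A \emph{selection} of the metric projection is a Borel map
$\pr : \R^n \to \R^n$ with $\pr(y) \in \PR(y)$ for every $y$. The least squares
estimator is $\pr(Y)$, and its degrees of freedom
$$\df = \frac{1}{\sigma^2} \sum_{i=1}^n \cov(Y_i, \pr_i(Y))$$
enter the risk through
$$E\|\xi - \pr(Y)\|^2 = E\|Y - \pr(Y)\|^2 - n\sigma^2 + 2\sigma^2 \df .$$

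Our starting point is that the $i$th covariance involves only the dependence of
$\pr_i$ on $y_i$, and that this dependence is monotone whatever $K$ is. The
results are stated in Section \ref{sec:df}, the main one being Theorem
\ref{thm:main}. They are proved in Section \ref{sec:proofs}, and Section
\ref{sec:dis} compares the argument with earlier ones.

\section{Divergence and degrees of freedom of the metric projection}
\label{sec:df}

The two theorems of this section contain Theorems 1 and 2 of
\cite{Hansen:2014}. Null sets and the phrase ``almost all'' refer to the
Lebesgue measure $m_n$, and $e_1, \ldots, e_n$ is the standard basis of $\R^n$.

\begin{theorem} \label{thm:dif}
A selection of the metric projection exists. For any selection and almost all
$y$, the set $\PR(y)$ is a single point, and there is a symmetric positive
semidefinite matrix $A(y)$ such that
\begin{equation} \label{eq:dif}
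\pr(x) = \pr(y) + A(y)(x - y) + o(\|x - y\|) \qquad \text{as } x \to y.
\end{equation}
\end{theorem}

Hansen and Sokol require (\ref{eq:dif}) only for those $x$ that have a unique
nearest point, which they call differentiability in the extended sense, and they
define the divergence as the trace of $A(y)$. By Theorem \ref{thm:dif}, the
following definition agrees with theirs.

\begin{dfn}
The divergence $\nabla \cdot \pr = \sum_{i=1}^n \partial_i \pr_i$ is the sum of
the ordinary partial derivatives, and the Stein degrees of freedom are
$\df_S = E(\nabla \cdot \pr(Y))$.
\end{dfn}

\begin{theorem} \label{thm:main}
Outside a Borel null set $N$, the derivatives
$\partial_1 \pr_1, \ldots, \partial_n \pr_n$ exist and are finite and
nonnegative. There is a positive Radon measure $\nu$, concentrated on $N$ and
depending only on $K$, such that
\begin{equation} \label{eq:main}
\df = \df_S + \int_{\R^n} \psi(y; \xi, \sigma^2) \, \nu(\dd y)
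\end{equation}
for all $\xi \in \R^n$ and $\sigma^2 > 0$. In particular, $\nu$ is singular with
respect to $m_n$, and $0 \leq \df_S \leq \df < \infty$.
\end{theorem}

The idea of the proof is as follows. On a line parallel to $e_i$ the function
$\pr_i$ is nondecreasing, so it has a Stieltjes measure. Integration by parts on
the line turns the $i$th covariance into an integral of $\psi$ against that
measure. Its absolutely continuous part has density $\partial_i \pr_i$ and
contributes to $\df_S$. Its singular part, integrated over the parallel lines
and summed over $i$, is $\nu$. This description can be used for computations.

\begin{ex}
Let $K$ consist of the vectors with at most $k$ nonzero coordinates, where
$1 \leq k < n$. This is best subset selection with an orthogonal design, and
$\df_S = k$. Let $T_i$ be the $k$th largest of the numbers $|Y_j|$, $j \neq i$.
The $i$th fitted value is $Y_i$ if $|Y_i| > T_i$ and $0$ if $|Y_i| < T_i$. The
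singular part on each line thus consists of atoms of mass $T_i$ at $\pm T_i$.
With $\varphi_\sigma$ the $\mathcal{N}(0, \sigma^2)$ density,
$$\df = k + \sum_{i=1}^n E\Big( T_i \big(\varphi_\sigma(T_i - \xi_i)
+ \varphi_\sigma(T_i + \xi_i)\big)\Big).$$
For $n = 2$, $k = 1$, $\xi = 0$ and $\sigma = 1$ this is $1 + 2/\pi$, in
agreement with Example 1 of \cite{Hansen:2014}.
\end{ex}

The construction also shows exactly where $\nu$ vanishes.

\begin{proposition} \label{prop:supp}
Let $U \subseteq \R^n$ be open. Then $\nu(U) = 0$ if and only if, for each $i$
and almost every line $L$ parallel to $e_i$, the function $\pr_i$ is locally
absolutely continuous on $U \cap L$.
\end{proposition}

The condition holds if $\pr$ is locally Lipschitz on $U$. This gives Proposition
1 of \cite{Hansen:2014}, and with $U = \R^n$ it gives $\df = \df_S$ for convex
$K$. Penalized estimators, which were left open at the end of Section 3 of that
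paper, require no new argument.

\begin{corollary} \label{cor:pen}
Let $\zeta : \Theta \to \R^n$ and $J : \Theta \to [0, \infty)$ be functions on a
set $\Theta$. Suppose that for every $y$ the point $\hat{\beta}(y)$ is a global
minimizer of $\|y - \zeta(\beta)\|^2 + J(\beta)$, and that
$\hat{\xi} = \zeta \circ \hat{\beta}$ is Borel. Then Theorem \ref{thm:main}
holds with $\hat{\xi}$ in place of $\pr$, and with $\nu$ depending only on
$\zeta$ and $J$.
\end{corollary}

\section{Proofs} \label{sec:proofs}

We prove Theorem \ref{thm:main} first, for a given selection and without using
Theorem \ref{thm:dif}. The only differentiation theorem needed in this paper is
the following textbook result, due to Lebesgue and de la Vall\'ee Poussin.

\begin{theorem} \label{thm:leb}
Let $F : \R \to \R$ be nondecreasing, and let $\mu$ be its Stieltjes measure,
given by $\mu((a,b]) = F(b+) - F(a+)$. The set $S$ of points at which $F$ has no
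finite derivative is a null set, and for all Borel sets $B$,
$$\mu(B) = \int_B F'(t) \, \dd t + \mu(B \cap S).$$
\end{theorem}

See Theorems 7.14 and 7.15 in \cite{Rudin:1987}. The first identifies $F'$ as
the density of the absolutely continuous part of $\mu$, and the second places
the singular part on $S$. What we need to know about the projection is
elementary.

\begin{lemma} \label{lem:mono}
If $p \in \PR(y)$ and $p' \in \PR(y')$, then $(y' - y)^T(p' - p) \geq 0$. In
particular, $t \mapsto v^T \pr(y + tv)$ is nondecreasing for all
$y, v \in \R^n$. Moreover, $\|\pr(y)\| \leq 2\|y\| + \|\pr(0)\|$.
\end{lemma}

\begin{proof}
Add the inequalities $\|y - p\|^2 \leq \|y - p'\|^2$ and
$\|y' - p'\|^2 \leq \|y' - p\|^2$ and expand the squares. The growth bound
follows from $\|y - \pr(y)\| \leq \|y - \pr(0)\|$.
\end{proof}

The next lemma is Stein's lemma for monotone functions. We write
$\partial_v g(y)$ for the derivative of $t \mapsto g(y + tv)$ at $t = 0$.

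\begin{lemma} \label{lem:stein}
Let $v \in \R^n$, and let $g : \R^n \to \R$ be a Borel function of at most
linear growth such that $t \mapsto g(y + tv)$ is nondecreasing for every $y$.
The set $N$ where $\partial_v g$ does not exist as a finite number is a Borel
null set. There is a positive Radon measure $\nu$ concentrated on $N$ such that,
for all $\xi$ and $\sigma^2$,
\begin{equation} \label{eq:stein}
\frac{1}{\sigma^2} \cov(v^T Y, g(Y)) = E(\partial_v g(Y))
+ \int_{\R^n} \psi(y; \xi, \sigma^2) \, \nu(\dd y).
\end{equation}
Both terms on the right are nonnegative and finite.
\end{lemma}

\begin{proof}
The case $v = 0$ is trivial. Otherwise, by scaling $v$ and changing orthonormal
basis, we may take $v = e_1$. Write $y = (t,z) \in \R \times \R^{n-1}$, omitting
$z$ if $n = 1$, and put $B_z = \{t \mid (t,z) \in B\}$ for $B \subseteq \R^n$.
Let $\mu_z$ be the Stieltjes measure of $g(\cdot, z)$.

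By monotonicity, the increment of $g(\cdot, z)$ over a step between $1/(k+1)$
and $1/k$ lies between the increments over these two steps. Since
$k/(k+1) \to 1$, the existence and value of $\partial_1 g$ can be decided using
only steps $1/k$ with $k$ an integer and $|k| \to \infty$. Thus $N$ and
$\partial_1 g$ are Borel. Each $N_z$ is null by Theorem \ref{thm:leb}, hence so
is $N$.

The function $z \mapsto \mu_z((a,b]) = g(b+, z) - g(a+, z)$ is Borel and locally
bounded. By the monotone class theorem, $z \mapsto \mu_z(B_z)$ is then Borel for
every Borel set $B$, and
\begin{equation} \label{eq:nu}
\nu(B) = \int_{\R^{n-1}} \mu_z(B_z \cap N_z) \, \dd z
\end{equation}
defines a measure. It is concentrated on $N$, and it is finite on bounded sets
and therefore Radon.

Fix $z$ and write $\psi = \psi(\cdot\,; \xi, \sigma^2)$, so that
$-\partial_1 \psi = \sigma^{-2}(t - \xi_1)\psi$. We integrate by parts in $t$,
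the boundary terms vanishing because of the growth bound, and then apply Theorem
\ref{thm:leb}:
\begin{align*}
\int_\R \frac{t - \xi_1}{\sigma^2} \, g(t,z) \psi(t,z) \, \dd t
&= \int_\R \psi(t,z) \, \mu_z(\dd t) \\
&= \int_\R \partial_1 g(t,z) \psi(t,z) \, \dd t
 + \int_{N_z} \psi(t,z) \, \mu_z(\dd t).
\end{align*}
Integration over $z$ gives (\ref{eq:stein}). On the left the integrand is
integrable on $\R^n$ by the growth bound, and on the right the integrands are
nonnegative. The two terms on the right have a finite sum, so each is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:mono}, Lemma \ref{lem:stein} applies to $g = \pr_i$ and
$v = e_i$, giving a null set $N_i$ and a measure $\nu_i$. Summing
(\ref{eq:stein}) over $i$ gives (\ref{eq:main}) with $N = \bigcup_i N_i$ and
$\nu = \sum_i \nu_i$.

Formula (\ref{eq:nu}) involves only the singular parts of the measures $\mu_z$,
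and not $\xi$ or $\sigma^2$. By Lemma \ref{lem:mono}, the $i$th coordinates of
any two selections have the same one-sided limits along every line parallel to
$e_i$, hence the same $\mu_z$. Thus $\nu$ depends only on $K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:supp}]
By (\ref{eq:nu}), $\nu_i(U) = 0$ if and only if the singular part of $\mu_z$
vanishes on $U_z$ for almost all $z$. The singular part of a Stieltjes measure
vanishes on an open set exactly when the function is locally absolutely
continuous there.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pen}]
The penalties cancel when the two inequalities in the proof of Lemma
\ref{lem:mono} are added. Linear growth follows from
$\|y - \hat{\xi}(y)\|^2 \leq \|y - \zeta(\beta_0)\|^2 + J(\beta_0)$ for a fixed
$\beta_0 \in \Theta$. The proof of Theorem \ref{thm:main} used nothing else
about the estimator.
\end{proof}

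It remains to prove Theorem \ref{thm:dif}, whose role is to show that the
divergence is also the trace of a total derivative, as in \cite{Hansen:2014}. We
apply Lemma \ref{lem:stein} again, now in all directions, and use that a
covariance is bilinear.

\begin{proof}[Proof of Theorem \ref{thm:dif}]
\emph{A selection.} For a closed cube $Q$, the set of $y$ such that $\PR(y)$
meets $Q$ is $\{y \mid \dist(y, K \cap Q) = \dist(y, K)\}$, which is closed.
Enumerate the closed dyadic cubes. For $k = 0, 1, \ldots$ let $Q_k(y)$ be the
first cube of side $2^{-k}$ that meets $\PR(y)$ and, if $k \geq 1$, lies in
$Q_{k-1}(y)$. The centres of these cubes are Borel functions of $y$ and converge
to a point of $\PR(y)$. From now on $\pr$ is any selection.

\emph{The matrix.} For $v \in \R^n$, apply Lemma \ref{lem:stein} to
$g_v = v^T \pr$, obtaining a singular measure $\nu_v$ and an almost everywhere
defined derivative $d_v = \partial_v g_v \geq 0$. With
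$\lambda_v = d_v \cdot m_n + \nu_v$ and $\sigma^2 = 1$, the lemma says that
$$\int_{\R^n} \psi(y; \xi, 1) \, \lambda_v(\dd y) = \cov(v^T Y, v^T \pr(Y)).$$
The right side is a quadratic form in $v$. By polarization,
$$\lambda_v \quad \text{and} \quad
\frac{1}{4} \sum_{i,j=1}^n v_i v_j
\big(\lambda_{e_i + e_j} - \lambda_{e_i - e_j}\big)$$
give the same integral to $\psi(\cdot\,; \xi, 1)$ for every $\xi$. Multiplied by
$e^{-\|y\|^2/2}$, they are thus finite signed measures with the same, everywhere
finite, Laplace transform, so they are equal. Comparing absolutely continuous
parts, we get for almost all $y$ that
\begin{equation} \label{eq:quad}
d_v(y) = v^T A(y) v, \qquad \text{where} \quad
A_{ij} = \tfrac{1}{4}\big(d_{e_i + e_j} - d_{e_i - e_j}\big).
\end{equation}

For almost all $y$, the derivative $d_v(y)$ exists and satisfies
(\ref{eq:quad}) simultaneously for all $v \in \mathbb{Q}^n$. Fix such a $y$. The
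matrix $A = A(y)$ is symmetric because $d_{-v} = d_v$, and positive semidefinite
because $d_v \geq 0$. If $p \in \PR(y)$, Lemma \ref{lem:mono} gives
$\pr_i(y - te_i) \leq p_i \leq \pr_i(y + te_i)$ for $t > 0$. Since $d_{e_i}(y)$
exists, letting $t \downarrow 0$ shows that $p = \pr(y)$.

\emph{The expansion.} The finite convex function
$\rho(x) = \sup_{p \in K} \{x^T p - \|p\|^2/2\}$ has its supremum attained at
$p = \pr(x)$, so
\begin{equation} \label{eq:subgrad}
\rho(x') \geq \rho(x) + (x' - x)^T \pr(x) \qquad \text{for all } x, x'.
\end{equation}
In particular, the convex function $s \mapsto \rho(y + sv)$ has subgradient
$g_v(y + sv)$ at $s$ and is its integral. For $t > 0$ put
$$r_t(v) = \frac{\rho(y + tv) - \rho(y) - t v^T \pr(y)}{t^2}
= \frac{1}{t^2} \int_0^t \big(g_v(y + sv) - g_v(y)\big) \, \dd s .$$
By (\ref{eq:quad}), $r_t(v) \to q(v) = v^T A v/2$ as $t \downarrow 0$ for all
$v \in \mathbb{Q}^n$. Each $r_t$ is convex and nonnegative. Its maximum on
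$[-3,3]^n$ is attained at a vertex, and is therefore at most some constant $M$
for all small $t$. By convexity these $r_t$ are $M$-Lipschitz on the ball of
radius $2$, so convergence on a dense subset implies that
$$\delta_t = \sup_{\|v\| \leq 2} |r_t(v) - q(v)| \to 0.$$

Let $\|u\| = 1$ and $w = (\pr(y + tu) - \pr(y))/t - Au$. For $\|h\| \leq 1$,
inequality (\ref{eq:subgrad}) with $x = y + tu$ and $x' = x + th$ gives
$$h^T w \leq r_t(u + h) - r_t(u) - h^T A u \leq q(h) + 2\delta_t .$$
Taking $h$ of length $\varepsilon \in (0,1]$ in the direction of $w$, we find
that
$$\|w\| \leq \varepsilon \|A\|/2 + 2\delta_t/\varepsilon .$$
The bound does not depend on $u$. Letting first $t \downarrow 0$ and then
$\varepsilon \downarrow 0$ proves (\ref{eq:dif}).
\end{proof}

\section{Discussion} \label{sec:dis}

The only earlier proof of Theorem \ref{thm:main} for general closed sets that we
know of is that of \cite{Hansen:2014}. It constructs two derivatives of the
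projection separately. The pointwise one comes from Alexandrov's theorem applied
to $\rho$, an idea that goes back to \cite{Asplund:1973}. The distributional one
comes from mollification and the Riesz representation theorem. The two are then
matched through the approximate differentiability of functions of bounded
variation, see Section 6.1 in \cite{Evans:1992}, and a truncation argument is
needed to admit $\psi$ as a test function. The simpler proofs of Alexandrov's
theorem by \cite{Azagra:2023} and \cite{Hirsch:2025} shorten only the first of
these four steps. All four are absent from our proof of Theorem \ref{thm:main}.
On a line, the pointwise derivative and the measure belong to one monotone
function, Theorem \ref{thm:leb} matches them, and $\psi$ can be integrated by
parts directly.

Treating one coordinate at a time is the method of \cite{Stein:1981}. The
argument closest to ours is in Section 5 of \cite{Tibshirani:2015}, where jump
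terms are added to Stein's identity under the assumption that the estimator is
piecewise absolutely continuous along lines. Lemma \ref{lem:stein} replaces that
assumption by monotonicity, which least squares estimators always satisfy.
\cite{Mikkelsen:2018} and \cite{Liu:2026} express the correction as a surface
integral, for piecewise Lipschitz estimators and for proximal maps that are
special functions of locally bounded variation, respectively. Their formulas are
more explicit than (\ref{eq:main}) when their assumptions hold.

The individual ingredients are classical. Monotonicity of projections and
proximal maps can be found in Chapter 12 of \cite{Rockafellar:1998}. Recovering
a derivative measure from its restrictions to lines is a standard technique for
functions of bounded variation, see Section 3.11 in \cite{Ambrosio:2000}. Our
contribution is the observation that monotonicity reduces the whole of Theorem
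\ref{thm:main} to the one-dimensional case, so that this general theory is not
needed.

Theorem \ref{thm:dif} is Alexandrov's theorem for $\rho$, and its proof was
included to make the paper self-contained. It follows the plan of the usual
proof of Rademacher's theorem, as in Section 3.1 of \cite{Evans:1992}: first
directional derivatives, then their algebraic structure by integration by parts,
and finally uniformity in the direction. The directional approach to second
derivatives of convex functions goes back to \cite{Busemann:1936}, see
\cite{Bianchi:1996} for a review of proofs. The last step, from an expansion of
a convex function to an expansion of its subgradients, is also standard, see
Section 5 of \cite{Azagra:2023}.

\begin{thebibliography}{99}

\bibitem[Ambrosio et~al.(2000)]{Ambrosio:2000}
Ambrosio, L., Fusco, N. and Pallara, D. (2000).
\emph{Functions of Bounded Variation and Free Discontinuity Problems}.
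Oxford University Press.

\bibitem[Asplund(1973)]{Asplund:1973}
Asplund, E. (1973). Differentiability of the metric projection in
finite-dimensional Euclidean space. \emph{Proc. Amer. Math. Soc.} 38, 218--219.

\bibitem[Azagra et~al.(2023)]{Azagra:2023}
Azagra, D., Cappello, A. and Haj{\l}asz, P. (2023). A geometric approach to
second-order differentiability of convex functions. arXiv:2303.06265.

\bibitem[Bianchi et~al.(1996)]{Bianchi:1996}
Bianchi, G., Colesanti, A. and Pucci, C. (1996). On the second
differentiability of convex surfaces. \emph{Geom. Dedicata} 60, 39--48.

\bibitem[Busemann and Feller(1936)]{Busemann:1936}
Busemann, H. and Feller, W. (1936). Kr\"ummungseigenschaften konvexer
Fl\"achen. \emph{Acta Math.} 66, 1--47.

\bibitem[Efron(2004)]{Efron:2004}
Efron, B. (2004). The estimation of prediction error: covariance penalties and
cross-validation. \emph{J. Amer. Statist. Assoc.} 99, 619--632.

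\bibitem[Evans and Gariepy(1992)]{Evans:1992}
Evans, L. C. and Gariepy, R. F. (1992).
\emph{Measure Theory and Fine Properties of Functions}. CRC Press.

\bibitem[Hansen and Sokol(2014)]{Hansen:2014}
Hansen, N. R. and Sokol, A. (2014). Degrees of freedom for nonlinear least
squares estimation. arXiv:1402.2997.

\bibitem[Hirsch(2025)]{Hirsch:2025}
Hirsch, J. (2025). A note on the a.e. second-order differentiability of
rank-one convex functions. arXiv:2511.08397.

\bibitem[Kato(2009)]{Kato:2009}
Kato, K. (2009). On the degrees of freedom in shrinkage estimation.
\emph{J. Multivariate Anal.} 100, 1338--1352.

\bibitem[Liu et~al.(2026)]{Liu:2026}
Liu, S. X., Adhikari, T. and Pandit, P. (2026). Precise asymptotics of
non-convex M-estimators. arXiv:2611.30798.

\bibitem[Meyer and Woodroofe(2000)]{Meyer:2000}
Meyer, M. and Woodroofe, M. (2000). On the degrees of freedom in
shape-restricted regression. \emph{Ann. Statist.} 28, 1083--1104.

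\bibitem[Mikkelsen and Hansen(2018)]{Mikkelsen:2018}
Mikkelsen, F. R. and Hansen, N. R. (2018). Degrees of freedom for piecewise
Lipschitz estimators. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54,
819--841.

\bibitem[Rockafellar and Wets(1998)]{Rockafellar:1998}
Rockafellar, R. T. and Wets, R. J.-B. (1998). \emph{Variational Analysis}.
Springer.

\bibitem[Rudin(1987)]{Rudin:1987}
Rudin, W. (1987). \emph{Real and Complex Analysis}, 3rd edn. McGraw-Hill.

\bibitem[Stein(1981)]{Stein:1981}
Stein, C. M. (1981). Estimation of the mean of a multivariate normal
distribution. \emph{Ann. Statist.} 9, 1135--1151.

\bibitem[Tibshirani(2015)]{Tibshirani:2015}
Tibshirani, R. J. (2015). Degrees of freedom and model search.
\emph{Statist. Sinica} 25, 1265--1296.

\bibitem[Tibshirani and Taylor(2012)]{Tibshirani:2012}
Tibshirani, R. J. and Taylor, J. (2012). Degrees of freedom in lasso problems.
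\emph{Ann. Statist.} 40, 1198--1232.

\bibitem[Ye(1998)]{Ye:1998}
Ye, J. (1998). On measuring and correcting the effects of data mining and model
selection. \emph{J. Amer. Statist. Assoc.} 93, 120--131.

\end{thebibliography}

\end{document}
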